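# Effective fronts of continuous periodic media: rigidity in the plane and polytopes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuous Riemannian metric on the two-torus with differentiable stable norm is flat. Hence the effective front of every nonconstant continuous periodic speed in the plane has a corner, which answers a question of Tran and Yu. We also prove a sharp bound on the curvature of a planar front away from its corners. Finally, we determine in every dimension which centrally symmetric polytopes are effective fronts: exactly those whose vertices each lie in a rational hyperplane through the origin.

## 1. Introduction

Let $g$ be a continuous $\mathbb Z^n$-periodic Riemannian metric on $\mathbb R^n$, $n\ge2$, with distance $d$. Its stable norm, unit ball and dual ball are
$$N(v)=\lim_{t\to\infty}\frac{d(0,tv)}t,\qquad \mathcal D=\{N\le1\},\qquad K=\{p:\ p\cdot v\le N(v)\ \text{for all }v\}.$$
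The case $g=a^{-2}dx^2$, with $a\in C(\mathbb T^n,(0,\infty))$, describes the homogenization of $u_t+a(x/\varepsilon)|Du|=0$. In that case $K=\{\overline H\le1\}$, where $\overline H$ is the effective Hamiltonian, and $\mathcal D$ is the *effective front*. The realization problem [JTY2, Questions 1–2] asks which centrally symmetric convex bodies occur.

Call $v\neq0$ *rational* if it is a real multiple of an integer vector. Call it *resonant* if $k\cdot v=0$ for some $k\in\mathbb Z^n\setminus\{0\}$. The two notions agree only when $n=2$.

### Previous results

- For smooth metrics on $\mathbb T^2$, Bangert [Ba] proved that $N$ is differentiable in irrational directions, and in all directions only if $g$ is flat. His proof uses the geodesic flow and Hopf's curvature argument [Ho]. Neither is available for continuous metrics.
- Polytopes with rational vertices are realizable with smooth $a$ when $n\ge3$ [He, BB, Jo, JTY1]. When $n=2$ they are realizable with $a\in C^{1,\alpha}$, $\alpha<1$ [JTY2].
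- For $C^3$ metrics, Burago, Ivanov and Kleiner [BIK] showed that $\mathcal D$ has no nonresonant vertex.
- For continuous $a$ on $\mathbb T^2$, Tran and Yu [TY] proved differentiability in irrational directions, and so characterized the realizable polygons. They asked whether a nonconstant continuous $a$ can have strictly convex $K$, for example a disc. They also asked whether the $C^3$ hypothesis in [BIK] can be relaxed.

### New results

**Theorem A (rigidity).** *Let $g$ be a continuous metric on $\mathbb T^2$ whose stable norm is differentiable in every rational direction. Then $(\mathbb T^2,g)$ is isometric, as a metric space, to a flat torus. If $g=a^{-2}dx^2$, then $a$ is constant.*

So discs are the only planar effective fronts with $C^1$ boundary. The $C^1$ bodies form a dense $G_\delta$ set, so the realizable planar bodies, although dense, form a meagre set.

Put $h(\theta)=N(\cos\theta,\sin\theta)$. The positive measure $h+h''$ records the curvature of the front, and its atoms are the corners.

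**Theorem B (curvature).** *Let $g$ be a continuous metric on $\mathbb T^2$ of area $A$. Then $h+h''$ is the sum of atoms at rational directions and an absolutely continuous measure $\varrho\,d\theta$ with*
$$0\le\varrho\le A^2/h^3 .$$
*In particular it has no singular continuous part. Flat metrics attain the upper bound.*

To my knowledge this is new even for smooth metrics.

**Theorem C (polytopes).** *Let $n\ge2$. A centrally symmetric polytope in $\mathbb R^n$ with nonempty interior is the effective front of some $a\in C(\mathbb T^n,(0,\infty))$ if and only if each of its vertices is resonant.*

For $n=2$ this is the result of [JTY2, TY]. For $n\ge3$ both implications are new. For example, a vertex can point along $(1,\sqrt2,0)$, but not along $(1,\sqrt2,\sqrt3)$. Necessity follows from Proposition 2, which extends the vertex theorem of [BIK] to all continuous metrics.

These theorems do not settle the whole realization problem. For planar bodies that have corners but are not polygons, we obtain only necessary conditions. The analogue of Theorem A for $n\ge3$ remains open even for smooth metrics; see [MNS] for a local result.

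The main idea behind Theorems A and B is to differentiate the solution of the cell problem with respect to $p\in\partial K$. The derivative is the stream function of a measure carried by minimizing geodesics, and this fact replaces the geodesic flow.

**Notation.** Dot products and $|\cdot|$ are Euclidean, and $|K|$ is area. The $g$-norm of a vector or covector is $|\cdot|_g$. Objects on $\mathbb T^n$ are identified with periodic objects on $\mathbb R^n$. We write $\rho_r$ for a standard mollifier supported in the open ball of radius $r$.

## 2. Calibrated curves

By subadditivity,
$$d(x,x+k)\ge N(k)\qquad(k\in\mathbb Z^n).\tag{1}$$
Let $\mathcal S_p$ be the set of functions $u$ that are 1-Lipschitz for $d$ and have $u-p\cdot x$ periodic. Such functions satisfy $|du|_g\le1$ almost everywhere.

A curve $\gamma$ is *calibrated* by $u$ if it is 1-Lipschitz for $d$ and $u(\gamma(t))-t$ is constant. It is then a shortest path of unit speed. Concatenations of curves calibrated by $u$ are calibrated by $u$.

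A *$u$-ray from $x$* is a calibrated curve on $(-\infty,0]$ with $\gamma(0)=x$. A *$p$-line* is a curve on $\mathbb R$ calibrated by every $u\in\mathcal S_p$. Since $\mathcal S_{-p}=-\mathcal S_p$, the $(-p)$-lines are the reversed $p$-lines.

Parts (a) and (b) of the next lemma are standard weak KAM theory. The blow-up argument for (c) and (d) follows [TY, §2].

**Lemma 1.**

(a) *The set $\mathcal S_p$ is nonempty exactly when $p\in K$. For $p\in\partial K$ there is $u_p\in\mathcal S_p$ with $u_p(0)=0$ that has a ray from every point.*

(b) *For every $p\in\partial K$ there is a $p$-line.*

(c) *There is a function $\epsilon(r)\to0$ as $r\to0$, depending only on $g$, with the following property. If a 1-Lipschitz function $u$ calibrates $\gamma:\mathbb R\to\mathbb R^n$ and $y=\gamma(0)$, then for each $r>0$ some $g_y$-unit covector $\xi$ satisfies*
$$|u(z)-u(y)-\xi\cdot(z-y)|\le r\epsilon(r)\quad\text{for }|z-y|\le r.$$

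(d) *In the setting of (c), $u$ is differentiable at $y$ if and only if $\gamma$ is differentiable at $0$. In that case the $g$-gradient of $u$ at $y$ is the $g$-unit vector $\dot\gamma(0)$.*

*Proof.* (a) If $u\in\mathcal S_p$, then $p\cdot x\le d(0,x)+O(1)$, so $p\in K$. If $p\in K$, then $u(x)=\inf_k\,(p\cdot k+d(k,x))$ is finite by (1) and lies in $\mathcal S_p$.

Let $p\in\partial K$, and put $T_tu(x)=t+\min\{u(y):d(x,y)\le t\}$. This is an order-preserving semigroup on $\mathcal S_p$ that commutes with adding constants, and $T_tu\ge u$. The periodic function $T_tu-u$ vanishes somewhere. Otherwise, for some $c>0$, we would have $u(x)-u(y)\le t-c$ whenever $d(x,y)\le t$, and hence $p\in(1-c/t)K$.

So the equi-Lipschitz functions $T_tu$ increase uniformly to a fixed point $u_p$, which we normalize. For every $x$ there is $y$ with $u_p(x)-u_p(y)=d(x,y)=1$. Iterating and concatenating shortest paths gives a ray.

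(b) Let $\gamma$ be a $u_p$-ray. Take a locally uniform limit of curves $\gamma(t_j+\cdot)+k_j$, with $t_j\to-\infty$ and $k_j\in\mathbb Z^n$. For $u\in\mathcal S_p$, the periodic function $u-u_p$ is bounded and monotone along $\gamma$. It is therefore constant along the limit curve.

(c), (d) Take any sequence of such triples $(u_j,\gamma_j,y_j)$, with $y_j\to y$ in $\mathbb T^n$, and any $r_j\to0$. Along a subsequence,
$$\frac{u_j(y_j+r_jz)-u_j(y_j)}{r_j}\to U(z),\qquad \frac{\gamma_j(r_jt)-y_j}{r_j}\to\Gamma(t)$$
locally uniformly. For the constant metric $g_y$, the function $U$ is 1-Lipschitz and calibrates $\Gamma$. Thus $\Gamma(t)=tw$ with $|w|_{g_y}=1$. Letting $t\to\infty$ in
$$t-|tw-z|_{g_y}\le U(z)\le|tw+z|_{g_y}-t$$
gives $U(z)=g_y(w,z)$. This proves (c), by contradiction. For a fixed triple, it shows that the blow-up of $u$ is unique exactly when that of $\gamma$ is unique. This proves (d). ∎

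The next proposition gives necessity in Theorem C. Massart [Ma] uses a related measure argument for smooth Lagrangians.

**Proposition 2.** *Let $N(v)=1$. If the face $\{p\in K:p\cdot v=1\}$ has dimension $n-1$, then $v$ is resonant.*

*Proof.* Choose linearly independent $p_1,\dots,p_n$ in the face, and choose $u_i\in\mathcal S_{p_i}$. Define $\Phi:\mathbb R^n\to\mathbb R^n$ by $p_i\cdot\Phi=u_i$. Then $\Phi-\mathrm{id}$ is periodic, so $\Phi$ induces a Lipschitz map of $\mathbb T^n$.

Let $Z\subset\mathbb T^n$ be the union of all complete curves calibrated by $\frac1n\sum u_i$. It is compact, and nonempty by Lemma 1(b). Each such curve $\gamma$ is calibrated by every $u_i$, so $\Phi(\gamma(t))=\Phi(\gamma(0))+tv$. If $v$ is nonresonant, Kronecker's theorem gives $\Phi(Z)=\mathbb T^n$.

At each point of $Z$ where $\Phi$ is differentiable, all the $du_i$ coincide by Lemma 1(d), so $\det D\Phi=0$. By the area formula $\Phi(Z)$ is a null set, a contradiction. ∎

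## 3. Differentiating the cell problem in the plane

In Sections 3–5 we take $n=2$. Let $J$ be the rotation by $+\pi/2$. Parametrize $\partial K$ counterclockwise by arclength as $p(s)$, $s\in\mathbb R/2L\mathbb Z$, so that $p(s+L)=-p(s)$.

Let $G$ be the set of $s$ at which the outer unit normal $\nu(s)$ is unique and irrational. On $G$ we have $p'(s)=\tau(s):=J\nu(s)$ and $p\cdot\nu=N(\nu)$. By Proposition 2, every edge of $K$ has a rational normal. Hence $\nu$ is injective on $G$; it is also continuous there and preserves cyclic order. The complement of $G$ consists of the edges and countably many other points.

For $s\in G$, write
$$u_s=u_{p(s)},\qquad \Delta_{xy}(s)=u_s(y)-u_s(x).$$
The functions $u_s-p(s)\cdot x$ are uniformly bounded. We use three elementary facts.

**Direction.** An unbounded curve calibrated by $u_s$ satisfies $\gamma(t)/t\to\nu/N(\nu)$ as $|t|\to\infty$. Indeed, every limit point $w$ has $N(w)\le1=p\cdot w$. So $u_s$-rays go to infinity in the direction $-\nu(s)$.

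**Crossing.** Two proper curves $\mathbb R\to\mathbb R^2$ intersect if their four ends have distinct asymptotic directions that alternate on the circle. To see this, compactify the plane to a disc.

**Exchange.** If a $u_s$-ray from $x$ meets a $u_{s'}$-ray from $y$ at a point $z$, then
$$\Delta_{xy}(s)\le d(y,z)-d(x,z)\le\Delta_{xy}(s').\tag{2}$$

Part (a) below is a version of the cyclic order property used by Ivanov [Iv]. For smooth twist maps, an analogue of (b) is due to Arnaud and Zavidovique [AZ].

**Lemma 3.**

(a) *There are no $s_1,s_2,s_3,s_4\in G$ in cyclic order with*
$$\min\{\Delta_{xy}(s_1),\Delta_{xy}(s_3)\}>\max\{\Delta_{xy}(s_2),\Delta_{xy}(s_4)\}.$$

(b) *There is $C$ such that $|u_s(y)-u_{s'}(y)|\le C(1+|y|)\,|s-s'|$ for all $y$ and all $s,s'\in G$.*

*Proof.* (a) Join rays from $x$ for $s_1,s_3$ into one curve, and rays from $y$ for $s_2,s_4$ into another. The two curves cross, and (2) contradicts the displayed inequality.

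(b) The claim is trivial if $G$ has at most two points. Otherwise $p(G)$ is symmetric and contains two independent vectors. So there is $c>0$ such that every $p\in\partial K$ admits $q\in p(G)$ with $\det(p,q)\ge c$.

It suffices to treat $p=p(s)$ and $p'=p(s')$ with $0<s'-s<h_0$, for a fixed small $h_0$. Then $-q,p,p',q$ are in cyclic order. Choose $y_\pm\in y+\mathbb Z^2$ within distance 1 of $\pm RJp$. At $y_+$,
$$u_{\pm q}=\pm R\det(p,q)+O(1),\qquad u_p=O(1),\qquad u_{p'}=O(1+Rh_0).$$
Fix $R$ large and then $h_0$ small. Then $u_p(y_+)$ and $u_{p'}(y_+)$ both lie strictly between $u_{-q}(y_+)$ and $u_q(y_+)$. Part (a), with $x=0$, forces $u_p(y_+)\le u_{p'}(y_+)$. In the same way $u_p(y_-)\ge u_{p'}(y_-)$. The claim follows from
$$(u_{p'}-u_p)(y)=(u_{p'}-u_p)(y_\pm)+(p'-p)\cdot(y-y_\pm).\qquad∎$$

**Lemma 4.** *For each $s\in G$ there is a continuous function $\psi_s$, with $\psi_s-\tau(s)\cdot x$ periodic, that has the following properties.*

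(a) *It is constant on each ball that meets no $p(s)$-line.*

(b) *It is constant along each curve calibrated by $u_s$.*

(c) *As distributions, $D\psi_s=JV_s\,m_s$. Here $m_s$ is a positive measure on $\mathbb T^2$ of mass $N(\nu(s))$. At $m_s$-almost every point, $u_s$ is differentiable and its $g$-gradient $V_s$ is a $g$-unit vector.*

(d) *If $s$ is a limit of points of $G$ from the right, then for all $x,y$,*
$$\lim_{G\ni s'\downarrow s}\frac{\Delta_{xy}(s')-\Delta_{xy}(s)}{s'-s}=\psi_s(y)-\psi_s(x).$$

*Proof.* We drop $s$ from the notation where possible. First observe:
$$\text{no calibrated curve joins }x\text{ to }x+k\text{ with }k\in\mathbb Z^2\setminus\{0\}.\tag{3}$$
Otherwise $p\cdot k=d(x,x+k)\ge N(k)$, and $k$ would be a rational normal at $p$.

*Construction and (a).* Fix a $p$-line $\gamma$. It is properly embedded, with ends in the directions $\pm\nu$. Let $\Omega$ be the component of its complement on its left. Then $\Omega$ contains the far part of each half-line whose direction $\theta$ has $\tau\cdot\theta>0$. The other component contains the far part of each half-line with $\tau\cdot\theta<0$.

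By (3), the integer translates of $\gamma$ are disjoint, so the translates of $\Omega$ are strictly nested. If $\tau\cdot k>0$, then $\overline\Omega+k\subset\Omega$. Indeed, the opposite nesting would give $z-jk\in\Omega$ for all $z\in\Omega$ and $j\in\mathbb N$, which is false. Define
$$\psi(x)=\sup\{\tau\cdot k:\ x\in\Omega+k\}.$$
This is finite, and $\psi(x+k)=\psi(x)+\tau\cdot k$. Since $\tau\cdot\mathbb Z^2$ is dense in $\mathbb R$,
$$\{\psi>t\}=\bigcup_{\tau\cdot k>t}(\Omega+k),\qquad\{\psi\ge t\}=\bigcap_{\tau\cdot k<t}(\overline\Omega+k).$$
So $\psi$ is continuous and equals $\tau\cdot k$ on $\gamma+k$. Property (a) is immediate.

*(b).* Suppose $\psi$ takes different values at the ends of a compact calibrated arc $\eta$. Then $\eta$ passes through a point $\gamma(t_1)+k_1$, with $\tau\cdot k_1$ strictly between these values. Afterwards it meets $\gamma+k$ for every $k$ with $\tau\cdot k$ in some open interval, say at $\gamma(t_k)+k$.

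Since $u$ is bounded on $\eta$, the numbers $t_k+p\cdot k$ are bounded. By irrationality we can choose such a $k\ne k_1$ with $p\cdot k$ so large that $t_k<t_1$. Follow $\gamma+k_1$ from time $t_k$ to time $t_1$, and then follow $\eta$. This calibrated curve joins $\gamma(t_k)+k_1$ to $\gamma(t_k)+k$, contradicting (3).

*(c).* Let $\omega$ be a smooth compactly supported 1-form, and let $\bar\omega$ be the sum of its integer translates. The function $F(t)=\int_{\{\psi>t\}}d\omega$ has compact support and bounded variation, and $\int F\,dt=\int\psi\,d\omega$.

The sets $\Omega+k$ and $\{\psi>\tau\cdot k\}$ differ only within the level set $\{\psi=\tau\cdot k\}$, and these level sets are disjoint. So Green's theorem gives
$$\sum_k\Big|\int_{\gamma+k}\omega-F(\tau\cdot k)\Big|\le\int|d\omega|.$$
Since $p\cdot\gamma(t)=t+O(1)$, we also have
$$\sum_{|p\cdot k|\le T}\int_{\gamma+k}\omega=\int_{\gamma|_{[-T,T]}}\bar\omega+O(1).$$
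By Weyl's equidistribution theorem, $\frac1{2T}\sum_{|p\cdot k|\le T}F(\tau\cdot k)$ tends to $\int F\,dt/\det(p,\tau)$. As $\det(p,\tau)=N(\nu)$, we obtain
$$\int\psi\,d\omega=N(\nu)\lim_{T\to\infty}\frac1{2T}\int_{\gamma|_{[-T,T]}}\bar\omega.\tag{4}$$

The parametrized $p$-lines, modulo $\mathbb Z^2$, form a compact metrizable space. Let $\mathbb P$ be a weak limit point, as $T\to\infty$, of the uniform distributions on $\{\gamma(t+\cdot):|t|\le T\}$. It is invariant under time shifts. By Fubini's theorem, $\dot\eta(0)$ exists for $\mathbb P$-almost every line $\eta$, and it equals $V(\eta(0))$ by Lemma 1(d).

The functional $\eta\mapsto\int_{\eta|_{[0,1]}}\bar\omega$ is continuous. So the limit in (4) is its expectation, which equals $\mathbb E\,\bar\omega(\dot\eta(0))$ by shift invariance. Let $m$ be $N(\nu)$ times the law of $\eta(0)$. Then (4) reads $\int\psi\,d\omega=\int_{\mathbb T^2}\bar\omega(V)\,dm$, which is (c).

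*(d).* We first claim that
$$\psi(x)<\psi(y)\ \Longrightarrow\ \Delta_{xy}(s')\ge\Delta_{xy}(s)\quad\text{for all }s'\in G\text{ slightly larger than }s.\tag{5}$$
After a common integer translation we may assume $\psi(x)<0<\psi(y)$. Choose a direction $\theta$ with $\tau\cdot\theta<0<p\cdot\theta$. Take a path $\alpha$ from $x$, outside $\overline\Omega$, that is eventually a half-line of direction $\theta$. Take a path $\beta$ from $y$, inside $\Omega$, that is eventually a half-line of direction $\tau$.

Join $\alpha$ to a $u_s$-ray from $x$. By (b), the resulting curve avoids $\overline\Omega$, and hence avoids $\beta$. Join $\beta$ to a $u_{s'}$-ray from $y$. For $s'$ slightly larger than $s$, the directions $\tau,-\nu(s),-\nu(s'),\theta$ are in cyclic order, so the two curves cross. Thus the $u_{s'}$-ray meets either $\alpha$ or the $u_s$-ray.

Suppose that it meets $\alpha$ at points $z_j$ for a sequence $s_j\downarrow s$. Then $u_{s_j}(y)-u_{s_j}(z_j)=d(y,z_j)$. The $z_j$ are bounded, because $p\cdot\theta>0$. By Lemma 3(b), a limit point $z\in\alpha$ satisfies $u_s(y)-u_s(z)=d(y,z)$. A shortest path from $z$ to $y$ is then calibrated, although $\psi(z)\le0<\psi(y)$. This contradicts (b). So the two rays meet, and (2) gives (5).

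Now let $x,y$ be arbitrary. Apply (5) to $x$ and $y+k$, for any $k$ with $-\tau\cdot k<\psi(y)-\psi(x)$. Since $\Delta_{x,y+k}(s')=\Delta_{xy}(s')+p(s')\cdot k$, the lower limit of the quotient in (d) is at least $-\tau\cdot k$. By density it is at least $\psi(y)-\psi(x)$. Exchanging $x$ and $y$ gives the matching bound on the upper limit. ∎

By (d), the function $\psi_s-\psi_s(0)$ depends measurably on $s$, and hence so does the measure $V_sm_s$.

## 4. Proof of Theorem A

By the hypothesis and Proposition 2, $K$ has no edges. So $G$ has countable complement. Use Lemma 3(b) to extend $u_s\in\mathcal S_{p(s)}$ continuously to all $s$. Put
$$w_s=\tfrac12(u_s-u_{s+L})\in\mathcal S_{p(s)},\qquad \xi_r(s,x)=d(\rho_r*w_s)(x).$$
The covector $\xi_r$ is continuous in $(s,x)$, periodic in $x$ and Lipschitz in $s$. It satisfies $\xi_r(s+L,x)=-\xi_r(s,x)$. By Lemma 4(d) and dominated convergence, for each $x$ and almost every $s$,
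$$\partial_s\xi_r=\tfrac12\,\rho_r*(D\psi_s-D\psi_{s+L}).\tag{6}$$

**Step 1: the covectors $\xi_r$ are almost unit everywhere.** By Lemma 4(a), the right side of (6) vanishes unless a $p(s)$-line passes within distance $r$ of $x$. Such a line is calibrated by $w_s$. In that case Lemma 1(c) gives
$$|\xi_r(s,x)|_g\ge1-\epsilon_r,\tag{7}$$
where $\epsilon_r\to0$ does not depend on $s$ or $x$. Take $r$ so small that $\epsilon_r<1$.

It follows that $\xi_r$ is locally independent of $s$ on the open set where (7) fails. If (7) fails at $(s_0,x)$, then $\{s:\xi_r(s,x)=\xi_r(s_0,x)\}$ is both open and closed. So $\xi_r(\cdot,x)$ is constant, and it is zero by antisymmetry.

Therefore the continuous function $|\xi_r|_g$ takes no value in $(0,1-\epsilon_r)$. It is not identically zero, because $\xi_r(s,\cdot)$ has mean $p(s)$. By connectedness, (7) holds for all $s$ and $x$.

**Step 2: $|K|\ge\pi A$, where $A$ is the area of the torus.** For each $x$, the loop $\xi_r(\cdot,x)$ is centrally symmetric and satisfies (7). Its $g_x$-length is therefore at least $2\pi(1-\epsilon_r)$.

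Regarding $JV$ as a covector, we have $|JV|_g\sqrt{\det g}=|V|_g$. So Lemma 4(c) and the uniform continuity of $g$ give, uniformly in $s$,
$$\int_{\mathbb T^2}|\rho_r*D\psi_s|_g\,d\mathrm{vol}_g\le(1+o(1))\,N(\nu(s))\qquad(r\to0).$$
Integrating (6) now yields
$$2\pi(1-\epsilon_r)A\le(1+o(1))\int_0^{2L}p\cdot\nu\,ds=(1+o(1))\,2|K|.$$
Let $r\to0$.

**Step 3: the reverse inequality and its equality case.** For smooth metrics this step is classical; compare [BI]. Define the positive definite quadratic form
$$Q(p)=\min_{\phi\in H^1(\mathbb T^2)}\int_{\mathbb T^2}|p+d\phi|_g^2\,d\mathrm{vol}_g .$$
The minimizing 1-form $\omega_p$ is unique and depends linearly on $p$. For a $Q$-orthonormal basis $p_1,p_2$, the Cauchy–Schwarz inequality gives
$$|\det(p_1,p_2)|=\Big|\int_{\mathbb T^2}\omega_{p_1}\wedge\omega_{p_2}\Big|\le1.$$
So the ellipse $\{Q\le A\}$ has area at most $\pi A$. It contains $K$, because $|du|_g\le1$ for $u\in\mathcal S_p$. By Step 2, it equals $K$. Hence $Q(p(s))=A$, so $dw_s$ is minimizing and $dw_s=\omega_{p(s)}$.

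Choose $s_1,s_2$ with $p(s_i)=\sqrt A\,p_i$, and put $U=(w_{s_1},w_{s_2})$. By linearity of $\omega_p$, for each unit vector $b$ the function $b\cdot U$ is one of the $w_s$. Also $|\xi_r|_g\le1+o(1)$. Together with (7), this shows that the differential of
$$\rho_r*U:(\mathbb R^2,g)\to(\mathbb R^2,dx^2)$$
has both singular values equal to $1+o(1)$, uniformly.

This map is an invertible linear map plus a periodic map. It is thus a proper local diffeomorphism, hence a diffeomorphism, and it is $(1+o(1))$-bi-Lipschitz. Letting $r\to0$, we find that $U$ is an isometry onto the Euclidean plane. It conjugates $\mathbb Z^2$ to a lattice of translations, so the torus is flat.

If $g=a^{-2}dx^2$, the integral defining $Q$ is the Euclidean Dirichlet integral. So $\omega_p=p$ and $\xi_r(s,x)=p(s)$. Since $|\xi_r|_g\to1$, we get $a(x)|p(s)|=1$ for all $x$, and $a$ is constant. ∎

## 5. Proof of Theorem B

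Now $K$ may have edges. Let $\lambda_s$ be the image of $m_s$ under $x\mapsto(x,V_s(x))$. It is a measure on the $g$-unit tangent bundle. Let $\Lambda$ be the Liouville measure on that bundle, that is, $g$-area times $g$-angle.

**Proposition 5.** $\displaystyle\int_G\lambda_s\,ds\le\Lambda$.

*Proof.* Fix a vector $e\ne0$, and put $f_r(s,x)=\Delta_{x,x+re}(s)/r$. For fixed $x$, extend $f_r(\cdot,x)$ from $G$ to a Lipschitz function on the circle. By Lemma 4(d), for almost every $s\in G$,
$$\partial_sf_r=\frac{\psi_s(x+re)-\psi_s(x)}r.$$

The function $f_r(\cdot,x)$ is injective on the set of density points of $G$ where its derivative is positive. Indeed, two upward crossings of the same level would produce four points forbidden by Lemma 3(a). So for bounded continuous $\chi\ge0$ on $\mathbb T^2\times\mathbb R$, the area formula gives
$$\int_G\int_{\mathbb T^2}\chi(x,f_r)(\partial_sf_r)_+\,dx\,ds\le\int_{\mathbb T^2}\int_{|t|\le d(x,x+re)/r}\chi(x,t)\,dt\,dx.\tag{8}$$

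Fix $s$ and a continuous $\zeta:\mathbb T^2\to[0,1]$, and put $\varphi_r(x)=\zeta(x)\chi(x,f_r(s,x))$. By Lemma 4(c),
$$\int\varphi_r\,\partial_sf_r\,dx=\int\Big(\int_0^1\varphi_r(y-tre)\,dt\Big)\det(V_s(y),e)\,dm_s(y).$$
The function $u_s$ is differentiable $m_s$-almost everywhere. So as $r\to0$ the right side tends to
$$\int\zeta(y)\,\chi(y,g(V_s,e))\det(V_s,e)\,dm_s(y).$$
Take the supremum over $\zeta$ and apply Fatou's lemma in (8). This gives
$$\int_G\int\chi(x,g(V,e))\det(V,e)_+\,d\lambda_s\,ds\le\int_{\mathbb T^2}\int_{|t|\le|e|_g}\chi(x,t)\,dt\,dx.$$
On the open set $\{\det(V,e)>0\}$, the functions $x$ and $t=g(V,e)$ are coordinates, and $dt\,dx=\det(V,e)\,d\Lambda$. So the proposition holds on this set. As $e$ varies, finitely many such sets cover the bundle. ∎

Let $q\in K$ and $0<\vartheta<\pi/2$. Suppose first that there is a smooth $u$ with $u-q\cdot x$ periodic and $|du|_g\le1$. By Lemma 4(c), the measure $V_sm_s$ is divergence free and has integral $\nu(s)$. So $\int du(V)\,d\lambda_s=q\cdot\nu(s)$. Since $\lambda_s$ has mass $N(\nu(s))$, Proposition 5 gives
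$$\int_G\big(q\cdot\nu-N(\nu)\cos\vartheta\big)_+ds\le\int(du(V)-\cos\vartheta)_+\,d\Lambda\le A\int_{-\vartheta}^{\vartheta}(\cos t-\cos\vartheta)\,dt.$$
Hence
$$\int_G\big(q\cdot\nu-N(\nu)\cos\vartheta\big)_+ds\le\tfrac23A\vartheta^3.\tag{9}$$
By mollification, such a $u$ exists for every $q$ in the interior of $K$. By continuity, (9) holds for all $q\in K$.

Almost every $s_0\in G$ is a density point of $G$ at which the monotone normal angle has a finite derivative $\kappa$. Take $q=p(s_0)$ and $N_0=N(\nu(s_0))$. Then
$$N(\nu(s))-q\cdot\nu(s)=(p(s)-q)\cdot\nu(s)=\tfrac\kappa2(s-s_0)^2+o\big((s-s_0)^2\big).$$
Substitute $s=s_0+\vartheta\sigma$ in (9), restrict to a bounded interval of $\sigma$, divide by $\vartheta^3$, and let $\vartheta\to0$. Enlarging the interval gives
$$\tfrac12\int_{\mathbb R}(N_0-\kappa\sigma^2)_+\,d\sigma\le\tfrac23A.$$
So $\kappa>0$, and the left side equals $\frac23N_0^{3/2}\kappa^{-1/2}$. Therefore
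$$\kappa\ge N(\nu)^3/A^2\quad\text{almost everywhere on }G.$$

Since $h$ is the support function of $K$, the measure $h+h''$ is the image of $ds$ under the normal map. The edges contribute atoms at rational directions. For a Borel set $E$ of directions, the contribution of $G$ is
$$|G\cap\nu^{-1}E|\le\int_{G\cap\nu^{-1}E}\frac{A^2}{N(\nu)^3}\,\kappa\,ds\le\int_E\frac{A^2}{h^3}\,d\theta.$$
For constant $g$, the body $K$ is an ellipse and $h^3(h+h'')=\det g=A^2$. ∎

**Remark.** Suppose that $g$ is smooth and that the vectors tangent to globally minimizing geodesics form a Liouville null set. Proposition 5 then gives $|G|=0$, so the rational edges have full length in $\partial K$. This is the "complete devil's staircase" property, which Shi and Xue [SX] prove under uniform hyperbolicity.

## 6. Proof of Theorem C

Necessity is Proposition 2, and sufficiency for $n=2$ is [JTY2, Theorem 1.1]. It remains to prove sufficiency for $n\ge3$. Hedlund's construction [He] uses one closed curve for each vertex. We replace these curves by branched flows, which we then corrugate infinitely often.

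Let $\mathcal X$ be the set of $C^1$ maps $\Phi:\mathbb R^n\to\mathbb R^n$ with $\Phi-\mathrm{id}$ periodic. For $v\ne0$, a *$v$-track* $(Z,V,\Phi)$ consists of:

- a compact subset $Z$ of a smooth closed embedded two-sided hypersurface $M\subset\mathbb T^n$;
- a continuous vector field $V$ on $Z$, tangent to $M$, with at least one integral curve $\mathbb R\to Z$;
- a map $\Phi\in\mathcal X$ with $D\Phi\,V=v$ on $Z$.

The *defect* of the track is $\max_Z\|D\Phi|_{V^\perp}\|$, in the Euclidean operator norm.

**Lemma 6.** *If $v$ is resonant, there is a finite union $\Gamma\subset\mathbb T^n$ of smooth compact arcs such that every neighbourhood of $\Gamma$ contains the set $Z$ of a $v$-track.*

*Proof.* We first work on $\mathbb T^2$, with coordinates $(t,y)$. For $\omega\in\mathbb R$ we construct a compact set $Z_\omega$, a continuous function $b$ on it, and a smooth function $\phi$ with $\phi-y$ periodic, such that
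$$\phi_t+b\phi_y=\omega\quad\text{on }Z_\omega$$
and $\dot y=b(t,y)$ has a complete solution in $Z_\omega$. The set $Z_\omega$ can be taken within any given vertical distance of a fixed set $\Gamma_\omega$, which is a finite union of smooth graphs over $0\le t\le1$.

If $\omega$ is rational, take the closed line $y=\omega t$, with $b=\omega$ and $\phi=y$. Now let $\omega$ be irrational.

*Opening a slit.* Put $z=y-\omega t$. For small $\epsilon>0$, the set $R=\{|t|\le3,\ |z|\le3\epsilon\}$ embeds in $\mathbb T^2$. Put $\beta(t)=c(4-t^2)^3$, with $c>0$ so small that $|\beta|<\epsilon^2$ on $[-3,3]$. Let $O=\{z^2<\beta(t)\}$ and $Z_\omega=\mathbb T^2\setminus O$.

Choose smooth cutoffs with values in $[0,1]$. The function $\chi_1(t)$ equals 1 for $|t|\le5/2$ and is supported in $(-3,3)$. The function $\chi_2(z)$ is even, nonincreasing in $|z|$, equals 1 for $|z|\le\epsilon$, and vanishes for $|z|\ge2\epsilon$. On $R$ set
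$$\zeta=z+\chi_1\chi_2\,(z^3-\beta z-z),\qquad\phi=\omega t+\zeta.$$
Extend $\phi-y$ periodically, by zero outside the translates of $R$.

In the coordinates $(t,z)$ we have $\zeta_z\ge1-\chi_1\chi_2+\chi_1\chi_2(3z^2-\beta)$. Outside $O$ we have $3z^2-\beta\ge z^2+|\beta|$. So $\zeta_z>0$ on $R\setminus O$, except at the two tips $(\pm2,0)$.

Put $b=\omega-\zeta_t/\zeta_z$ on $R\setminus O$ away from the tips, and $b=\omega$ on the rest of $Z_\omega$. This is continuous, because near the tips
$$|b-\omega|=\frac{|\beta'z|}{3z^2-\beta}\le\frac{|\beta'|}{2\sqrt{|\beta|}}\longrightarrow0 .$$
The function $\phi-\omega t$ is constant along solutions. On the translates of $\partial O$ it takes values in $\mathbb Z+\omega\mathbb Z$. A solution starting with any other value never reaches these boundaries, so it is complete.

*Squeezing.* Let $S$ be smooth and nondecreasing, with $S(z+1)=S(z)+1$, and integer-valued at all points at distance at least $\sqrt{\beta(1)}$ from $\mathbb Z$. Let $\alpha\ge0$ be smooth and supported in $[-1,1]$, with $\sum_j\alpha(t-j)=1$. Put
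$$Y(t,y)=\sum_{j\in\mathbb Z}\alpha(t-j)\,S\big(y-\omega(t-j)\big).$$
Then $Y-y$ is periodic and $Y_y\ge0$. On $Z_\omega$, every value of $S$ that contributes to the sum is an integer. So for $0\le t\le1$, the point $(t,Y)$ lies, modulo $\mathbb Z^2$, on the graph of $l\,\alpha(t-1)$ for some integer $l$ with $|l|\le|\omega|+1$. Let $\Gamma_\omega$ be the union of these graphs.

For small $\delta>0$, the diffeomorphism $(t,y)\mapsto(t,Y+\delta(y-Y))$ carries $Z_\omega$ within vertical distance $O(\delta)$ of $\Gamma_\omega$. Transport $Z_\omega$, $\phi$ and the field $(1,b)$ by it.

*Dimension $n$.* The definition of a track is invariant under $GL_n(\mathbb Z)$. Since $v$ is resonant, we may assume $v=v_1(1,\omega_2,\dots,\omega_{n-1},0)$ with $v_1\neq0$. Apply the planar construction to each $\omega_l$ in the variables $(x_1,x_l)$, and set
$$M=\{x_n=0\},\qquad Z=\{x\in M:(x_1,x_l)\in Z_{\omega_l}\text{ for }2\le l\le n-1\},$$
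$$V=v_1(1,b_2,\dots,b_{n-1},0),\qquad\Phi=(x_1,\phi_2,\dots,\phi_{n-1},x_n).$$
This is a $v$-track. It lies as close as we wish to $\{x\in M:(x_1,x_l)\in\Gamma_{\omega_l}\text{ for all }l\}$, which is a finite union of arcs parametrized by $x_1$. ∎

**Lemma 7.** *There is $c=c(n)\in(0,1)$ with the following property. Let $(Z,V,\Phi)$ be a $v$-track of defect less than $\epsilon$. Let $U\supset Z$ be open and let $\delta>0$. Then there are a diffeomorphism $\Theta\in\mathcal X$ and a $v$-track $(Z',V',\Phi')$ of defect less than $(1-c)\epsilon$ such that*
$$Z'=\Theta(Z)\subset U,\qquad V'\circ\Theta=D\Theta\,V,$$
$$|\Theta-\mathrm{id}|\le\delta,\qquad|V'\circ\Theta-V|\le\delta,\qquad\|\Phi'-\Phi\|_{C^1}\le7\epsilon.$$

*Proof.* Extend $V$ continuously and put $e=V/|V|$. Let $\ell$ be the signed distance to $M$. Let $\sigma>0$ be a small parameter; constants in $O(\sigma)$ will depend only on $n$. Shrink $U$ so that, on $U$, the field $e$ is uniformly continuous, $|V|\ge\frac12\min_Z|V|$, the function $\ell$ is smooth, $|e\cdot\nabla\ell|\le\sigma$, and
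$$\|D\Phi-v\otimes e/|V|\|<\epsilon.\tag{10}$$

*Phases.* Take a fine cubical grid on $\mathbb T^n$, with an even number of cubes in each direction. Divide the cubes into $2^n$ parity classes. Within each class, the enlarged cubes $\frac32Q$ are disjoint.

For each cube $Q$ meeting $Z$, choose $x_Q\in Q\cap Z$. If the grid is fine enough, then $\frac32Q\subset U$ and $|e-e(x_Q)|\le\sigma$ on $\frac32Q$. Choose $n-1$ linear functions on $\frac32Q$ whose gradients form an orthonormal basis of $e(x_Q)^\perp$. Choose also a smooth cutoff with values in $[0,b_0]$, equal to $b_0$ on $Q$ and supported in the interior of $\frac32Q$.

Grouping by class gives $m=2^n(n-1)$ pairs $(b_i,\phi_i)$ of cutoffs and phases. They satisfy $|\nabla\phi_i|=1$ and $|e\cdot\nabla\phi_i|\le\sigma$ near $\operatorname{supp}b_i$. At points of $Z$,
$$\sum_i b_i^2\,d\phi_i(w)^2\ge b_0^2(1-\sigma^2)|w|^2\qquad\text{for }w\perp e.\tag{11}$$
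Fix $b_0=b_0(n)>0$ with $(1+6b_0)^m\le3/2$.

*One corrugation.* We use a corrugation of Kuiper's type [Ku]. Given $b,\phi,\ell$, put $\mathbf n=\nabla\ell/|\nabla\ell|$ and $T=\nabla\phi-(\mathbf n\cdot\nabla\phi)\mathbf n$. For large $\mu$ define
$$\Psi(x)=x+\frac1\mu\Big(\sqrt2\,b\sin(\mu\phi)\,\mathbf n-\frac{b^2}4\sin(2\mu\phi)\,T\Big).$$
As $\mu\to\infty$ we have, uniformly,
$$D\Psi=I+W\otimes\nabla\phi+o(1),\qquad W=\sqrt2\,b\cos(\mu\phi)\,\mathbf n-\frac{b^2}2\cos(2\mu\phi)\,T.$$
For $w\perp\mathbf n$, the identity $2\cos^2t-\cos2t=1$ gives
$$|D\Psi\,w|^2\ge(1-o(1))|w|^2+b^2\,d\phi(w)^2.\tag{12}$$
Suppose that $|\nabla\phi|\le2$, and that $e\cdot\nabla\phi$ and $e\cdot\mathbf n$ are $O(\sigma)$. For large $\mu$ we then have $\|D\Psi-I\|\le6b_0$, so $\Psi$ is a diffeomorphism. Moreover $D\Psi\,e$ and $D\Psi^{T}e$ are both $e+O(\sigma)$.

*All corrugations.* Apply this construction successively to the $m$ pairs. At each step, first transport $b_i$, $\phi_i$ and $\ell$ by the composition of the preceding diffeomorphisms.

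By induction, that composition is as $C^0$-close to the identity as we wish, and its differential is within $1/2$ of $I$. The differential and its transpose both fix $e$ up to $O(\sigma)$. So the transported functions satisfy the hypotheses of the previous paragraph.

Let $\Theta$ be the full composition. It has these same properties and is the identity outside $U$. By (11) and (12), for small $\sigma$ and large frequencies,
$$|D\Theta\,w|^2\ge(1+b_0^2/2)|w|^2\qquad\text{for }x\in Z,\ w\in T_xM\cap e^\perp.\tag{13}$$
Define $M'$, $Z'$ and $V'$ by pushing forward with $\Theta$.

*Removing the normal derivative.* Let $\ell'$ be the signed distance to $M'$, and let $\mathbf n'=\nabla\ell'$. Choose a smooth cutoff $\chi$, with values in $[0,1]$, that equals 1 near $Z'$. Take its support in a part of $U$ where $\ell'$ is smooth and $e\cdot\mathbf n'=O(\sigma)$. Choose $B\in C_c^\infty(\mathbb R)$ with $B(0)=0$, $B'(0)=1$ and $|B'|\le1$. For small $r$ put
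$$\Pi(x)=x-r\chi\,B(\ell'/r)\,\mathbf n',\qquad P=\Theta^{-1}\circ\Pi,\qquad\Phi'=\Phi\circ P.$$
We have $D\Pi=I-\chi B'\,\mathbf n'\otimes\mathbf n'+o(1)$ as $r\to0$. The map $\Pi$ fixes $M'$ pointwise, and on $Z'$ its differential is the orthogonal projection onto $TM'$. So $D\Phi'\,V'=v$ and $D\Phi'\,\mathbf n'=0$ on $Z'$. In particular $(Z',V',\Phi')$ is a $v$-track.

*The defect.* At a point of $Z'$, let $w'\in TM'\cap V'^\perp$ be a unit vector. Then $D\Theta^{-1}w'=w+O(\sigma)$ for some $w\in TM\cap e^\perp$. By (13), $|w|\le(1+b_0^2/2)^{-1/2}+O(\sigma)$. Hence
$$|D\Phi'\,w'|\le(1+b_0^2/2)^{-1/2}\epsilon+O(\sigma)\|D\Phi\|_\infty .$$
For a suitable $c(n)$ and small $\sigma$, this is less than $(1-c)\epsilon$.

*The $C^1$ estimate.* The map $P$ is the identity outside a compact subset of $U$, and is as $C^0$-close to the identity as we wish. On $U$ it satisfies $\|DP\|\le5$ and $DP^{T}e=e+O(\sigma)$. Write
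$$D\Phi'-D\Phi=(D\Phi\circ P-D\Phi)\,DP+D\Phi\,(DP-I).$$
The first term, like $\Phi'-\Phi$, is as small as we wish by uniform continuity. By (10), the second has norm at most $6\epsilon+O(\sigma)|v|/\min_Z|V|$. Taking $\sigma$ small gives all the stated bounds. ∎

**End of the proof.** Let the polytope have resonant vertices $\pm v_1,\dots,\pm v_k$, and let $N_*$ be the norm of which it is the unit ball. Take sets $\Gamma_i$ from Lemma 6. Since $n\ge3$, each difference set $\Gamma_i-\Gamma_j$ is null. So generic translations make the $\Gamma_i$ disjoint. Choose neighbourhoods $U_i$ with disjoint closures, and a $v_i$-track in each.

For each $i$, iterate Lemma 7 inside $U_i$. Choose the numbers $\delta$ so that their sum is less than half the minimum of the initial $|V|$. The bounds on the defect decay geometrically, so the maps converge in $C^1$ to some $\Phi_i\in\mathcal X$.

The successive images of one complete integral curve converge uniformly, together with their derivatives. The limit is a $C^1$ curve $\gamma_i:\mathbb R\to\overline{U_i}$ whose speed is bounded above and away from zero. Since the defects tend to zero,
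$$D\Phi_i(\gamma_i(t))=v_i\otimes\frac{\dot\gamma_i(t)}{|\dot\gamma_i(t)|^2}.\tag{14}$$

Using a partition of unity, choose $\Phi\in\mathcal X$ that equals $\Phi_i$ near $\overline{U_i}$ for every $i$. Choose $c_0>0$ with $c_0|\dot\gamma_i|\le1$ for all $i$. Define the continuous periodic speed $a$ by
$$\frac1{a(x)}=\max\Big\{c_0,\ \max_{|w|=1}N_*\big(D\Phi(x)w\big)\Big\}.$$
For $g=a^{-2}dx^2$ we have $N_*(\Phi(x)-\Phi(y))\le d(x,y)$. Since $\Phi-\mathrm{id}$ is bounded, $N\ge N_*$.

By (14), $a(\gamma_i)=|\dot\gamma_i|$, so $\gamma_i$ has unit $g$-speed. Also $\frac d{dt}\Phi(\gamma_i)=v_i$, so a lift to $\mathbb R^n$ satisfies $\gamma_i(t)=tv_i+O(1)$. Hence $N(\pm v_i)\le1$ for every $i$, and convexity gives $N\le N_*$. The effective front of $a$ is therefore the given polytope. ∎
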